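\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[hidelinks]{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\di{\mathrm{d}}
\def\Pcal{\mathcal{P}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{center}
{\bf \Large When gravitational moments determine the ensemble}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.6cm}

\noindent\textbf{Abstract:}
Janssen and Mirbabayi asked whether the multi-boundary amplitudes $\overline{Z(\beta)^n}$ of two-dimensional gravity determine the distribution of $Z(\beta)$, and with it the quenched free energy. The question was left open even in the Airy limit. We answer it for determinantal spectra, which include the unitary matrix ensembles. If the level density at energy $-u$ has a regular tail $e^{-V(u)}$, the distribution is unique exactly when $\int^\infty V(u)e^{-\beta u/2}\di u$ diverges. Completions of JT gravity with a hard wall are therefore unique by moments, and the Airy model is non-unique at every temperature. The Airy moments allow a whole half-line of quenched free energies, which at low temperature starts within $O(e^{-\beta^3})$ of the annealed value. We also find a sharp threshold for boundaries of unequal length. The Airy amplitudes with lengths in a lattice generated by rationally independent $b_1,\dots,b_d$ determine the ensemble if and only if $d\geq4$, or $d=3$ and $b_1b_2b_3<16\pi/(3\sqrt3)$.

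\section{Introduction}
Wormholes keep a gravitational path integral with several boundaries from factorizing, and an old reading of this fact is that gravity averages over theories \cite{Coleman,MM}. For Jackiw-Teitelboim (JT) gravity the average is a matrix integral, to all orders in the genus expansion \cite{SSS}. The path integral with $n$ boundaries of length $\beta$ is then a moment,
\be\label{moments}
\Pcal_n=\overline{Z(\beta)^n}=\int_0^\infty \di\mu_\beta(Z)\,Z^n .
\ee
Thermodynamics requires a different average, the quenched free energy $F_q=-\beta^{-1}\overline{\log Z(\beta)}$. At low temperature it is far from the annealed value $F_a=-\beta^{-1}\log\Pcal_1$. Engelhardt, Fischetti and Maloney \cite{EFM} tried to obtain it from the $\Pcal_n$ by the replica method, and found the continuation in $n$ to be ambiguous.

Janssen and Mirbabayi \cite{JM} identified the underlying issue as uniqueness in the Stieltjes moment problem. With Zograf they proved that two perturbative expansions of JT gravity break down as $n\to\infty$, and they concluded that uniqueness cannot be decided without a nonperturbative completion. They did not decide it for any completion. Nor did they decide it in the Airy limit, where the $\Pcal_n$ are known \cite{Okounkov} but grow too fast for Carleman's sufficient condition.

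To our knowledge the problem has remained in this state. The recent study of existence conditions in \cite{DILY} again records only the failure of Carleman's condition. The free energy has been studied through the matrix model and through resummations \cite{JM2,Okuyama,Johnson,AIRT}, but this does not tell us whether the moments fix it.

Here we solve the uniqueness problem. In \S\ref{general} we give a criterion in terms of the average level density alone, and we find all the free energies that the moments allow. In \S\ref{JT} we apply the criterion to completions of JT gravity and show that the genus expansion is compatible with both answers. In \S\ref{Airy} we show that the Airy model is non-unique at every temperature, and then determine exactly which lattices of boundary lengths restore uniqueness. Below the threshold we construct ensembles of spectra that have a bounded density with respect to the Airy ensemble and the same amplitudes, but a different $F_q$. The longer proofs are in the appendix.

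\section{The moment problem for a random spectrum}\label{general}
An \emph{ensemble} is a probability measure on locally finite collections of real levels $E_i$, with multiplicities allowed. We work with $u_i=-E_i$, so that $Z(\beta)=\sum_ie^{\beta u_i}$. Let $\rho_k(u_1,\dots,u_k)$ be the correlation functions of $k$ distinct levels, and let $\rho=\rho_1$. We call the ensemble \emph{sub-Poisson} if, for all $k\geq1$ and $\beta>0$,
\be\label{subP}
\rho_k(u_1,\dots,u_k)\leq\rho(u_1)\cdots\rho(u_k),\qquad m(\beta)\equiv\int\di u\,\rho(u)e^{\beta u}<\infty .
\ee
By Hadamard's inequality the first condition holds whenever $\rho_k=\det K(u_i,u_j)$ with a positive Hermitian kernel. It therefore holds for matrix ensembles of Dyson index 2 and for their determinantal scaling limits. Expanding in distinct levels gives
\begin{gather}
m(\beta_1+\dots+\beta_n)\leq\overline{Z(\beta_1)\cdots Z(\beta_n)}\leq\sum_\pi\prod_{B\in\pi}m\Big(\sum_{i\in B}\beta_i\Big),\label{partitions}\\
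\overline{\textstyle\prod_i(1+g(u_i))}\leq\exp\int\di u\,\rho(u)g(u)\qquad(g\geq0),\label{laplace}
\end{gather}
where $\pi$ runs over the partitions of $\{1,\dots,n\}$.

A \emph{solution} is a measure on $[0,\infty)$ with moments $\Pcal_n$, and $\mu_\beta$ is \emph{unique} if it is the only solution. We use two classical facts \cite{Schmudgen}. By Stieltjes' theorem, a linear functional on real polynomials is represented by a measure on $[\xi,\infty)$ if and only if it is non-negative on all $p(Z)^2$ and $(Z-\xi)p(Z)^2$. By Carleman's theorem, $\sum_n\Pcal_n^{-1/2n}=\infty$ implies uniqueness.

\begin{theorem}[criterion for uniqueness]\label{criterion}
Consider a sub-Poisson ensemble, fix $\beta>0$, and write
\[
I_\beta[V]=\int^\infty\di u\,V(u)\,e^{-\beta u/2}.
\]
\begin{itemize}
\item[(a)] Suppose that for large $u$ we have $\rho\geq e^{-V}$ with $V$ non-decreasing. If $I_\beta[V]<\infty$, then $\mu_\beta$ is not unique.
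\item[(b)] Suppose that for large $u$ we have $\rho\leq e^{-V}$ with $V$ convex and $e^{-\beta u}V$ non-increasing. If $I_\beta[V]=\infty$, then $\mu_\beta$ is unique.
\end{itemize}
In particular, if $V=-\log\rho$ is eventually convex and $e^{-\beta u}V$ is eventually monotone, then $\mu_\beta$ is unique if and only if $I_\beta[V]=\infty$.
\end{theorem}
In the last statement, the case of non-decreasing $e^{-\beta u}V$ follows from (b) applied to a small multiple of $e^{\beta u}$. As examples, a tail $\exp(-cu^\alpha)$ with $\alpha>1$ is non-unique at all temperatures, while the tail $\exp(-e^{\kappa u})$ is unique exactly for $\beta\leq2\kappa$.

The integral $I_\beta$ is Krein's logarithmic integral for the contribution of a single level. Krein's theorem itself needs a density for $Z$, or for a part of its law as in \cite{Minchev}, and \eqref{subP} does not directly supply one. We bound the masses of intervals instead, in the spirit of Pedersen's extensions of Krein's theorem \cite{Pedersen}.

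\vskip .4cm\noindent
{\bf The free energy} -- Non-uniqueness of $\mu_\beta$ does not by itself imply that $F_q$ is ambiguous, so we examine $F_q$ directly. Assume that $\mu_\beta$ has infinite support. The $N$-point Gauss quadrature consists of the nodes $z_j>0$ and weights $\gamma_j>0$ with $\sum_{j=1}^N\gamma_jz_j^n=\Pcal_n$ for $n<2N$. Set $\Lambda_N=\sum_j\gamma_j\log z_j$, so that $\Lambda_1=\log\Pcal_1$.

\begin{theorem}[allowed values of $\overline{\log Z}$]\label{range}
\leavevmode
\begin{itemize}
\item[(a)] Every solution $\mu$ obeys $\int\di\mu\log Z\leq\Lambda_N$ for all $N$. The limit $\Lambda_*=\lim\Lambda_N$ exists in $[-\infty,\infty)$ and is attained by a solution.
\item[(b)] Under the hypotheses of Theorem \ref{criterion}(a), $\Lambda_*$ is finite, and $\int\di\mu\log Z$ takes every value in $(-\infty,\Lambda_*]$ as $\mu$ runs over the solutions.
\end{itemize}
\end{theorem}
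Part (a) is an instance of Markov's classical extremal principle \cite{KN}. When $\mu_\beta$ is unique it computes $F_q$ from the integer moments, with no continuation in $n$. In the situation of (b), the moments give the lower bound $F_q\geq F_*\equiv-\Lambda_*/\beta$ and no further constraint.

\section{Examples}
\subsection{Completions of JT gravity}\label{JT}
Suppose that a sub-Poisson ensemble has a hard wall, meaning that $\rho(u)=0$ for large $u$. Theorem \ref{criterion}(b) with $V=e^{\beta u}$ shows that $\mu_\beta$ is unique for every $\beta$. This covers determinantal completions with a wall, such as the one proposed in \cite{Johnson19}, and the index 2 Altland-Zirnbauer ensembles of JT supergravity \cite{SW}. If the levels instead leak to $E=-\infty$ with a tail $\exp(-c|E|^\alpha)$, uniqueness fails for every $\beta$.

By a \emph{completion} we mean a family of sub-Poisson ensembles, labelled by $S_0$, whose correlators have the JT genus expansion as their asymptotic series for $S_0\to\infty$. We do not construct one here.

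\begin{corollary}[the genus expansion allows both answers]
Given a completion, there is a completion in which $\mu_\beta$ is unique for all $\beta$, and another in which it is non-unique for all $\beta$. Each of their correlators differs from the given one by $O(\exp(-e^{S_0}))$.
\end{corollary}
To see this, delete all levels with $u>u_*$, where $u_*>0$. This preserves \eqref{subP} and creates a wall. For $1/S_0\leq\beta\leq S_0$ we have $Z(\beta)\leq Z(1/S_0)+Z(S_0)$, and the deleted part of $Z(\beta)$ is at most that of $Z(S_0)$. By dominated convergence we can choose $u_*(S_0)$ so that all correlators with $n\leq S_0$ and lengths in this range change by less than $\exp(-e^{S_0})$.

Next add, with probability $\delta$, one independent level with a standard Gaussian density $g$. The new $\rho_k$ is at most $\prod_i(\rho(u_i)+\delta g(u_i))$, so \eqref{subP} still holds. For small enough $\delta(S_0)>0$ the same correlators again change by less than $\exp(-e^{S_0})$. Theorem \ref{criterion}(a) now applies with $V=u^2$.

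Thus no improved treatment of the perturbative series, however accurate at each fixed $n$, can decide uniqueness.

\subsection{The Airy model}\label{Airy}
The Airy ensemble is determinantal with kernel $\int_0^\infty\di t\,\mathrm{Ai}(u+t)\mathrm{Ai}(v+t)$. It has \cite{TW,Okounkov}
\be\label{airy}
\rho(u)\underset{u\to\infty}{\sim}\frac{e^{-\frac43u^{3/2}}}{8\pi u},\qquad m(\beta)=\frac{e^{\beta^3/12}}{2\sqrt\pi\,\beta^{3/2}} .
\ee
In these units the parameter $x$ of \cite{JM} is $2^{1/3}\beta$. Theorems \ref{criterion} and \ref{range} apply with $V=2u^{3/2}$, and the endpoint $F_*$ can be located at low temperature.

\begin{theorem}[one temperature]\label{one}
In the Airy model $\mu_\beta$ is non-unique for every $\beta>0$. The finite quenched free energies compatible with the moments form a half-line $[F_*,\infty)$. For $\beta\geq2$,
\[
F_a\leq F_*\leq F_a+12\,\beta^{-1}e^{-\beta^3}.
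\]
\end{theorem}
As $\beta\to\infty$ the true $F_q$ tends to the mean ground state energy $1.77\ldots$ \cite{JM2}, while $F_a\sim-\beta^2/12$. All the higher moments together therefore improve Jensen's bound $F_q\geq F_a$ by only $O(e^{-\beta^3})$. A replica prescription that returns the matrix model value must rely on more than the moments at that temperature.

\vskip .4cm\noindent
{\bf Several temperatures} -- Gravity also supplies amplitudes with unequal boundary lengths. Let $b_1,\dots,b_d>0$ be linearly independent over $\mathbb Q$, and let
\[
T=\{k_1b_1+\dots+k_db_d:\ k_i\in\mathbb Z_{\geq0}\}\setminus\{0\}.
\]
The \emph{$T$-amplitudes} are the $\overline{Z(\beta_1)\cdots Z(\beta_n)}$ for all $n\geq1$ and all $\beta_i\in T$.

\begin{theorem}[lattices of temperatures]\label{lattice}
\leavevmode
\begin{itemize}
\item[(a)] If $d\geq4$, or if $d=3$ and $b_1b_2b_3<16\pi/(3\sqrt3)$, then the Airy ensemble is the only ensemble with its $T$-amplitudes.
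\item[(b)] In all other cases, for each $\beta>0$ there is an ensemble with the same $T$-amplitudes and a different $F_q(\beta)$. Its density with respect to the Airy ensemble lies between $1/2$ and $3/2$.
\end{itemize}
\end{theorem}
In (a) the competing ensemble is arbitrary, and need not be sub-Poisson. Part (b) includes the critical value of $b_1b_2b_3$. It implies that the amplitudes at one or two temperatures never fix $F_q$, even among ensembles with exactly the same almost sure properties as the Airy spectrum.

The critical rank is 3 because $\log m(\beta)$ grows like $\beta^3$, whereas $T$ has of order $r^d$ points below $r$. The question leads to a weighted M\"untz problem. The classical results on that problem \cite{Fuchs,Horvath} concern separated exponents, which those in $T$ are not for $d\geq2$.

\section{Conclusions}
For sub-Poisson spectra with a regular tail, uniqueness by moments is decided by the density of very low levels. A hard wall gives uniqueness, and Gauss quadrature then recovers $F_q$. The Airy tail gives non-uniqueness and an unbounded ambiguity in $F_q$. The missing information is contained in amplitudes with unequal boundaries, once the lengths are dense enough.

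We have not treated Dyson indices 1 and 4, for which we have not established \eqref{subP}. We have also not determined whether some finite set of temperatures suffices in the Airy model.

\section*{Appendix: proofs}
The letters $C$ and $c$ denote positive constants that may change from line to line.

\subsection*{A slowly decaying tail gives a half-line of free energies}
We first show that, under the hypotheses of Theorem \ref{criterion}(a), there is an $\eta>0$ such that
\be\label{hankel}
\int_{[1,\infty)}\di\mu_\beta\,p^2\geq\eta\sum_jc_j^2\qquad\text{for every real polynomial }p(Z)=\sum_jc_jZ^j .
\ee
This bounds the smallest eigenvalues of both families of Hankel matrices in \cite{JM} away from zero.

Let $M=2m(\beta)$ and $J_k=\{u:k^2\leq e^{\beta u}\leq k^2+1\}$. For large $k$, at most one level satisfies both $u_i\in J_k$ and $Z-e^{\beta u_i}\leq M$. If one does, then $k^2\leq Z\leq(k+1)^2$. Hence, by the bound on $\rho_2$, there is a $k_0\geq1$ such that for $k\geq k_0$
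\[
\mu_\beta\big([k^2,(k+1)^2]\big)\geq\overline{\sum_{u_i\in J_k}\Big(1-\frac1M\sum_{j\neq i}e^{\beta u_j}\Big)}\geq\frac12\int_{J_k}\di u\,\rho\geq e^{-w(k)} .
\]
Here $w(y)=V(\frac2\beta\log(y+1))+2\log(y+1)+C$ for large $y$, and we extend $w$ to a non-negative, non-decreasing function on $[0,\infty)$. The condition $I_\beta[V]<\infty$ gives $\int^\infty\di y\,w(y)/y^2<\infty$.

We use a classical multiplier (see \cite{Koosis}). Let $t_j=\inf\{y:w(y)\geq j\}$. The last integral converges, so $\sum_j1/t_j$ has a convergent tail. Choose $j_0$ with $\sum_{j\geq j_0}e/t_j\leq\tau\equiv1/(2k_0+2)$, and put
\[
G(y)=\prod_{j\geq j_0}\frac{\sin(ey/t_j)}{ey/t_j}.
\]
This function is even, entire of exponential type at most $\tau$, and has no zeros in $|y|\leq1$. On the real axis each factor has modulus at most 1, and at most $1/e$ once $|y|\geq t_j$. Therefore $|G(y)|\leq e^{j_0-w(|y|)}$ there. Having infinitely many factors, $G$ also decays faster than any power.

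Now suppose that $\int_{[1,\infty)}\di\mu_\beta\,p^2\leq1$. For each $k\geq k_0$ there is a $y_k\in[k,k+1]$ with $p(y_k^2)^2\leq e^{w(k)}$. The function $h(y)=p(y^2)G(y)$ has type at most $\tau$, is bounded on $\mathbb R$, and obeys $|h(\pm y_k)|\leq e^{j_0}$. Every real $y$ is within $k_0+1$ of some $\pm y_k$. Bernstein's inequality $\sup|h'|\leq\tau\sup|h|$ on $\mathbb R$ \cite{Boas} gives
\[
\sup|h|\leq e^{j_0}+\tfrac12\sup|h| .
\]
By the Phragm\'en-Lindel\"of principle, $|h(y)|\leq2e^{j_0+\tau|\Im y|}$ for complex $y$. So $p$ is bounded on the unit circle by a constant independent of $p$, and Parseval's identity gives \eqref{hankel}.

\vskip .3cm\noindent
{\bf Proof of Theorem \ref{range}(a)} -- Let $H$ be the polynomial of degree less than $2N$ that matches $\log$ and its derivative at the nodes. The $2N$th derivative of $\log$ is negative, so $H\geq\log$ on $(0,\infty)$. Thus $\int\di\mu\log Z\leq\int\di\mu\,H=\Lambda_N$ for every solution.

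Each moment of the Gauss measures is eventually equal to $\Pcal_n$. A subsequence that realizes $\limsup\Lambda_N$ therefore has a further subsequence converging weakly to a solution $\mu_*$. Since $\log$ is upper semicontinuous and its positive part is uniformly integrable,
\[
\limsup\Lambda_N\leq\int\di\mu_*\log Z\leq\inf\Lambda_N .
\]

\vskip .3cm\noindent
{\bf Proof of Theorems \ref{range}(b) and \ref{criterion}(a)} -- Put $\epsilon=3\eta/4<1$. By \eqref{hankel} and Cauchy-Schwarz, $\epsilon\,p(z)^2\leq\int_{[1,\infty)}\di\mu_\beta\,p^2$ for $0\leq z\leq1/2$. For $0<\xi\leq\epsilon/2$ it follows that
\[
\int\di\mu_\beta\,(Z-\xi)p^2\geq\Big(1-\xi-\frac\xi\epsilon\Big)\int_{[1,\infty)}\di\mu_\beta\,p^2\geq0 .
\]
The functional defined by $\mu_\beta-\epsilon\delta_\xi$ is thus non-negative on all $p^2$ and $(Z-\xi)p^2$. By Stieltjes' theorem it is represented by a measure on $[\xi,\infty)$. Adding back $\epsilon\delta_\xi$ gives a solution $\mu$ with
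\[
\log\xi\leq\int\di\mu\log Z\leq\epsilon\log\xi+\Pcal_1 .
\]
These values are finite and tend to $-\infty$ as $\xi\to0$. In particular $\mu_\beta$ is not unique. Mixing these solutions with $\mu_*$ fills the half-line.

\subsection*{A rapidly decaying tail gives uniqueness}
We prove Theorem \ref{criterion}(b). Convexity and $I_\beta[V]=\infty$ imply that the right derivative $V'$ tends to infinity. Choose $u_0$ so that the hypotheses hold on $[u_0,\infty)$, with $V,V'>0$ there. Let $z_0=e^{\beta u_0}$, and let $W(z)=V(\beta^{-1}\log z)$ for $z\geq z_0$. Since $W(z)/z$ is non-increasing, $W$ is subadditive, and
\[
W(z_0+Z)\leq\frac{W(z_0)}{z_0}\Big(z_0+\sum_{u_i<u_0}e^{\beta u_i}\Big)+\sum_{u_i\geq u_0}V(u_i).
\]
By \eqref{laplace}, $\exp(\frac12W(z_0+Z))$ has a finite average, because $m(\beta)$ and $\int^\infty\di u\,e^{-V/2}$ are finite. Hence
\[
\Pcal_n\leq C\sup_{u\geq u_0}e^{n\beta u-V(u)/2}\leq Ce^{n\beta v_n},
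\]
where $v_n$ is a maximizer. If $V'(u)>2\beta n$ then $v_n\leq u$. So at least $V'(u)/2\beta-1$ of the $v_n$ are at most $u$, and
\[
\sum_{n\geq1}e^{-\beta v_n/2}\geq\frac\beta2\int_{u_0}^\infty\di u\,\Big(\frac{V'(u)}{2\beta}-1\Big)e^{-\beta u/2}.
\]
The right side diverges with $I_\beta[V]$, by Fubini's theorem. Carleman's condition therefore holds.

\subsection*{The Airy moments almost allow the annealed answer}
Only the upper bound on $F_*$ in Theorem \ref{one} remains to be proved. We use the fact that fast growth forces Hankel positivity, an idea that goes back to Boas \cite{Boas39}.

Let $\beta\geq2$ and $m_n=m(n\beta)$. From \eqref{airy},
\[
m_jm_k\leq e^{-2jk(j+k)}m_{j+k}\quad(j,k\geq1),\qquad m_{n+1}m_{n-1}\geq e^{n\beta^3/2}m_n^2\quad(n\geq2).
\]
A partition in \eqref{partitions} with two or more blocks contributes at most $e^{-2n(n-1)}m_n$. There are at most $n!\leq e^{n(n-1)/2}$ partitions, so $m_n\leq\Pcal_n\leq1.05\,m_n$ for all $n\geq1$.

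Put $\xi=(1-11e^{-\beta^3})m_1$ and $q_n=\Pcal_{n+1}-\xi\Pcal_n$. Then $q_0=11e^{-\beta^3}m_1$, and $0.98\,m_{n+1}\leq q_n\leq1.05\,m_{n+1}$ for $n\geq1$. It follows that $q_{n+1}q_{n-1}\geq9q_n^2$ for all $n\geq1$. (For $n=1$ the ratio is at least $11\times0.98/1.05^2>9$.) Summing second differences of $\log q_n$ gives
\[
q_{i+j}\leq3^{-(i-j)^2}\sqrt{q_{2i}q_{2j}} .
\]
Since $2\sum_{k\geq1}3^{-k^2}<1$, the matrix $q_{i+j}/\sqrt{q_{2i}q_{2j}}$ is diagonally dominant, and hence positive. By Stieltjes' theorem there is a solution supported on $[\xi,\infty)$. Thus $\Lambda_*\geq\log\xi\geq\log\Pcal_1-12e^{-\beta^3}$.

\subsection*{Dense lattices determine the ensemble}
Comparison with unit cubes shows that $T$ has $r^d/(d!\,b_1\cdots b_d)+O(r^{d-1})$ points below $r$. Let $A\in[0,\infty]$ be the limit of this number divided by $r^3$. The hypothesis of Theorem \ref{lattice}(a) is then
\be\label{threshold}
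\pi A>\frac{\sqrt3}{32}.
\ee
Consider a second ensemble with the same $T$-amplitudes, and let $b$ be the smallest generator. If $x\geq b$ lies between consecutive multiples $x_\pm$ of $b$, then $Z(x)\leq Z(x_-)+Z(x_+)$. Also $|Z(z)|\leq Z(\Re z)$. The correlators of both ensembles therefore exist for $\Re\beta_i\geq b$, and they are analytic in each $\beta_i$ for $\Re\beta_i>b$.

Let $D(z)$ be the difference of the two $n$-point correlators as a function of one argument, with the others fixed, real and at least $b$. By \eqref{partitions} and \eqref{airy},
\[
\log|D(x+iy)|\leq\frac{x^3}{12}+C(1+x^2).
\]
We claim that if $D$ vanishes on $T$, then it vanishes identically.

Set $f(\zeta)=D(2b+\zeta^{1/3})$ for $\Re\zeta\geq0$. Then $\log|f(\zeta)|\leq C(1+|\zeta|)$. Since $\cos^3(\pi/6)/12=\sqrt3/32$, we also have $\log|f(\pm it)|\leq(\sqrt3/32+o(1))\,t$ as $t\to\infty$. If $f\not\equiv0$, Carleman's formula \cite{Boas} gives, for its positive zeros $\zeta_k$,
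\begin{align*}
\sum_{1<\zeta_k<R}\Big(\frac1{\zeta_k}-\frac{\zeta_k}{R^2}\Big)\leq{}&\frac1{2\pi}\int_1^R\di t\,\Big(\frac1{t^2}-\frac1{R^2}\Big)\log|f(it)f(-it)|\\
&+\frac1{\pi R}\int_{-\pi/2}^{\pi/2}\di\theta\,\cos\theta\,\log|f(Re^{i\theta})|+O(1).
\end{align*}
The right side is at most $(\sqrt3/(32\pi)+o(1))\log R$. For any $A'<A$ there are at least $A't$ zeros below $t$ when $t$ is large, so the left side is at least $A'\log R-O(1)$. This contradicts \eqref{threshold} and proves the claim.

Applying the claim to one argument after another, the correlators agree for all real $\beta_i\geq b$. They are the Laplace transforms of the moment measures of the spectrum, so these measures agree. The numbers of levels in bounded sets then have the same joint moments in the two ensembles. In the Airy ensemble these numbers have exponential moments by \eqref{laplace}, so their joint laws agree too (this last step is standard \cite{Lenard}). The two ensembles coincide.

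\subsection*{Sparse lattices do not}
We will change the distribution of the ground state while holding all other levels fixed. This needs two lemmas. The first is a quantitative form of the Gibbs property of the Airy process, for which see \cite{Osada,Bufetov}. We prove the form we need directly.

\begin{lemma}\label{move}
There are a constant $K$ and a nonzero finite measure $Q$ on configurations $\omega\subset(-\infty,-1]$ with the following properties. For each $\beta$, the partition function $Z_\omega(\beta)$ is bounded on the support of $Q$. For every measurable function $\Psi\geq0$ of the spectrum, the Airy average obeys
\be\label{dominate}
\overline\Psi\geq\int\di Q(\omega)\int_3^\infty\di u\;e^{-\frac43u^{3/2}-Ku^{4/3}}\,\Psi(\omega\cup\{u\}).
\ee
\end{lemma}
\emph{Proof.} Let $\lambda_1>\dots>\lambda_L$ have density proportional to $\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_ie^{-\lambda_i^2/2}$. As $L\to\infty$, the points $u_i=L^{1/6}(\lambda_i-2\sqrt L)$ converge in law to the ordered levels of the Airy ensemble \cite{TW}.

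In that ensemble, the event $\{u_1\in[2,3],\,u_2<-1\}$ has probability $\det(1-\mathsf K)\int_2^3\di u\,[\mathsf K(1-\mathsf K)^{-1}](u,u)>0$, where $\mathsf K$ is the Airy kernel on $[-1,\infty)$. Fix $\delta>0$ such that this event has probability at least $3\delta$ for all large $L$.

Let $n(t)$ count the $u_i>-t$. G\"otze and Tikhomirov \cite{GT} proved that the mean eigenvalue distribution function is uniformly within $C/L$ of the semicircle law. This gives $\overline{n(t)}\leq\frac2{3\pi}t^{3/2}+C$ for all $L$ and all $t\geq0$. By \eqref{subP}, the variance of $n(t)$ is at most its mean. Apply Chebyshev's inequality at each integer $t=k$, and note that $\sum_k(1+k)^{3/2-8/3}<\infty$. We obtain an $M$, independent of $L$, such that with probability at least $1-\delta$
\be\label{count}
n(t)\leq\frac2{3\pi}t^{3/2}+M(1+t)^{4/3}\qquad\text{for all }t\geq0 .
\ee

Let $e^{\varphi(u)}$ be the conditional density of $u_1$ given $\omega=(u_2,\dots,u_L)$. Call $\omega$ \emph{good} if $u_2<-1$, if $\omega$ obeys \eqref{count}, and if $\int_2^3\di u\,e^\varphi\geq\delta$. Good $\omega$ have probability at least $3\delta-\delta-\delta=\delta$. For such $\omega$ and $u\geq0$,
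\[
\varphi'(u)=-2L^{1/3}-uL^{-1/3}+2\sum_{i\geq2}\frac1{u+|u_i|},
\]
so $\varphi$ is concave. There is a point of $[0,1]$ where $\varphi\leq0$, and a point $v\in[2,3]$ where $\varphi\geq\log\delta$. Concavity gives $\varphi'(0)\geq\log\delta$. Next, since $|u_i|>1$, \eqref{count} gives
\[
\sum_{i\geq2}\Big(\frac1{|u_i|}-\frac1{u+|u_i|}\Big)\leq\int_0^\infty\di t\,\Big(\frac{2t^{3/2}}{3\pi}+Ct^{4/3}\Big)\Big(\frac1{t^2}-\frac1{(u+t)^2}\Big)=\sqrt u+C'u^{1/3}.
\]
Hence $\varphi'(u)\geq\log\delta-uL^{-1/3}-2\sqrt u-2C'u^{1/3}$. Integrating from $v$, we find for $u\geq3$
\[
\varphi(u)\geq-\tfrac43u^{3/2}-Ku^{4/3}-\tfrac12u^2L^{-1/3},
\]
with $K$ independent of $L$ and $\omega$.

Let $Q_L$ be the law of $\omega$ restricted to good configurations. The configurations in $(-\infty,-1]$ that obey \eqref{count} form a compact set in the vague topology, and each $Z_\omega(\beta)$ is bounded on this set. A subsequence of the $Q_L$ thus converges to a measure $Q$ of mass at least $\delta$. Passing to the limit gives \eqref{dominate} for bounded continuous $\Psi\geq0$, and hence for all measurable $\Psi\geq0$. \hfill$\square$

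\begin{lemma}\label{null}
If $d=3$ and $\pi A\leq\sqrt3/32$, there is a continuous real function $f\not\equiv0$, supported in $[3,\infty)$, such that
\[
|f(u)|\leq Ce^{-\frac43u^{3/2}-cu^{11/8}},\qquad\int\di u\,f(u)e^{\lambda u}=0\quad\text{for all }\lambda\in T\cup\{0\}.
\]
\end{lemma}
\emph{Proof.} We construct the Laplace transform of $f$, first in a sector and then in the whole plane.

Let $B(\zeta)=\prod_{\lambda\in T}(1-\zeta^2/\lambda^6)$. The numbers $\lambda^3$ have counting function $N(t)=At+O(t^{2/3})$. For non-real $\zeta$,
\[
\log|B(\zeta)|=-\Re\int_0^\infty\di t\,\frac{2\zeta^2N(t)}{t(t^2-\zeta^2)} .
\]
Inserting the estimate for $N$, we obtain for large $|\zeta|$ with $|\Im\zeta|\geq1$
\[
\log|B(\zeta)|=\pi A|\Im\zeta|+O(|\zeta|^{2/3}\log|\zeta|).
\]
As $|B|$ increases with $|\Im\zeta|$ at fixed $\Re\zeta$, this holds as an upper bound for $|\Im\zeta|<1$ too.

Write $z=x+iy=re^{i\theta}$ and $\theta_1=3\pi/10$. In the right half-plane define
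\[
F(z)=\exp\big(z^3/32-z^{11/4}\big)\,B(z^3).
\]
Its zeros in $|\theta|\leq\theta_1$ are the points of $T$. In this sector, for large $r$,
\be\label{Fbound}
\log|F|\leq\frac{r^3}{32}\big(\cos3\theta+\sqrt3\sin3|\theta|\big)-r^{11/4}\cos\frac{11\theta}4+O(r^2\log r).
\ee
The cubic term equals $\frac1{16}r^3\cos(3|\theta|-\pi/3)$, which is negative at $\theta=\pm\theta_1$. So $|F|<1$ far out on these two rays. On the rays $\theta=\pm\pi/6$ we have $\log|F|\sim\pi Ar^3$, so $|F|>1$ far out on those.

The threshold is sharp because of the identity
\[
\frac{r^3}{32}\big(\cos3\theta+\sqrt3\sin3|\theta|\big)=\frac{x^3}{12}-\frac1{96}\big(x-\sqrt3|y|\big)^2\big(5x+\sqrt3|y|\big).
\]
Fix $\theta_2$ with $\pi/6<\theta_2<2\pi/11$. For $|\theta|\leq\theta_2$, the second term in \eqref{Fbound} is at most $-cr^{11/4}$. For $\theta_2\leq|\theta|\leq\theta_1$, the last term of the identity is at most $-cr^3$. Therefore $\log|F|\leq x^3/12-cx^{11/4}$ throughout the sector, for large $r$.

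For $r\geq R_0$, with $R_0$ large, define
\[
U=\begin{cases}\log|F|&|\theta|\leq\pi/6,\\ \max(\log|F|,0)&\pi/6\leq|\theta|\leq\theta_1,\\ 0&|\theta|\geq\theta_1.\end{cases}
\]
The signs of $\log|F|$ on the four rays show that $U$ is subharmonic for $r>R_0$. With $x_+=\max(x,0)$, it obeys $U\leq C+x_+^3/12-cx_+^{11/4}$.

To fill in the disk, choose $R_0<R_1$ with $T\cap[R_0,R_1]=\emptyset$, and let $M>|U|$ on the closed annulus $R_0\leq r\leq R_1$. Take $k$ with $k\log(R_1/R_0)>2M$. Define $\widetilde U$ to be $M$ inside the annulus's inner circle, $U+k\log(r/R_0)$ outside its outer circle, and the larger of the two in between. Then $\widetilde U$ is subharmonic on $\mathbb C$.

H\"ormander's theorem \cite[Theorem 4.4.4]{Hormander} states that if $\phi$ is subharmonic on $\mathbb C$ and $e^{-\phi}$ is integrable near some point, there is an entire $\Phi_0\not\equiv0$ with
\[
\int\di x\,\di y\,|\Phi_0|^2e^{-\phi}(1+r^2)^{-3}<\infty .
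\]
Take $\phi=2\widetilde U$. Near each $\lambda\in T$ with $\lambda>R_1$ we have $e^{-\phi}\geq c|z-\lambda|^{-2}$, which is not integrable. So $\Phi_0(\lambda)=0$. The mean value inequality on unit disks gives
\[
|\Phi_0(z)|\leq C(1+r)^{k+3}\exp\big(x_+^3/12-cx_+^{11/4}\big).
\]
Multiply $\Phi_0$ by a nonzero polynomial that vanishes at $0$ and at the remaining points of $T$, and by $e^{3z}((e^z-1)/z)^\ell$ with $\ell$ a large integer. The result is an entire $\Phi\not\equiv0$ that vanishes on $T\cup\{0\}$ and obeys
\[
|\Phi(x+iy)|\leq\frac C{1+y^2}\exp\big(3x+x_+^3/12-cx_+^{11/4}\big).
\]
By Cauchy's theorem, $f(u)=\frac1{2\pi}\int\di y\,\Phi(x+iy)e^{-(x+iy)u}$ is independent of $x$. Letting $x\to-\infty$ shows that $f=0$ for $u<3$. Choosing $x=2\sqrt u$ gives the stated bound. Fourier inversion gives $\int\di u\,f(u)e^{zu}=\Phi(z)$. Finally, replace $f$ by its real or imaginary part, choosing one that is nonzero. \hfill$\square$

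\vskip .3cm\noindent
{\bf Proof of Theorem \ref{lattice}(b)} -- If $d\leq2$, we enlarge $T$ by adjoining large independent generators. So we may assume the hypotheses of Lemma \ref{null}.

For $s\in[0,1]$, let $\sigma_s$ be the signed measure on spectra obtained from $\di Q(\omega)\,f(u-s)\,\di u$ by forming $\omega\cup\{u\}$. Since $11/8>4/3$, the two lemmas show that $\sigma_s$ has a bounded density with respect to the Airy ensemble. For $\beta_i\in T$, the product $\prod_i(Z_\omega(\beta_i)+e^{\beta_iu})$ is a finite combination of the $e^{\lambda u}$ with $\lambda\in T\cup\{0\}$, with bounded coefficients. So $\sigma_s$ has zero mass and zero $T$-amplitudes. Adding $\epsilon\sigma_s$ to the Airy ensemble, for small $\epsilon>0$, gives an ensemble with the same $T$-amplitudes and a density between $1/2$ and $3/2$.

The average $\overline{\log Z(\beta)}$ is finite, because $\beta u_1\leq\log Z\leq Z$. It changes by $\epsilon g(s)$, where
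\[
g(s)=\int\di Q(\omega)\int\di u\,f(u)\log\big(Z_\omega(\beta)+e^{\beta(u+s)}\big).
\]
This function is analytic for $|\Im s|<\pi/2\beta$. If it vanished on $[0,1]$, then for all real $s$ we would have
\[
0=g''(s)=\int\di u\,f(u)\,\kappa(u+s),\qquad\kappa(v)=\frac{\beta^2}4\int\di Q\;\mathrm{sech}^2\frac{\beta v-\log Z_\omega(\beta)}2 .
\]
Here $Z_\omega>0$ almost everywhere, by \eqref{dominate}, because the Airy spectrum is infinite. The function $\kappa$ is positive and integrable, so its Fourier transform is nonzero near the origin. The Fourier transform of $f$ would have to vanish there. It is entire, so $f$ would be zero. Hence $g(s)\neq0$ for some $s\in[0,1]$, and the corresponding ensemble has a different $F_q(\beta)$.

\end{document}
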